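# A short proof of the quantitative random Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rödl, Ruciński and Schacht proved that, for $p\ge Cn^{-1/m_F}$ and with probability $1-\exp(-\Omega(pn^2))$, every two-colouring of $G(n,p)$ makes a constant fraction of the expected number of copies of $F$ monochromatic. We give a short, self-contained proof that works for any number of colours and gives better constants. Apart from Ramsey's theorem, it uses only the Cauchy–Schwarz inequality and a union bound. The new ingredient is a one-line exchange inequality for the number of edges that must be deleted from a graph to leave few copies of $F$.

## 1. Introduction

Write $G\to(F)_r$ if every $r$-colouring of the edges of $G$ contains a monochromatic copy of $F$. For a graph $F$ with at least one edge, let $m_F$ be the maximum of $1/2$ and of the ratios $(e_H-1)/(v_H-2)$ over subgraphs $H\subseteq F$ with $e_H\ge2$. Let $\mu_F\le n^{v_F}p^{e_F}$ be the expected number of copies of $F$ in $G(n,p)$. Throughout, $N=\binom n2$.

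Rödl and Ruciński [13] proved that if $F$ has maximum degree at least two and $p\ge C_{F,r}n^{-1/m_F}$, then $G(n,p)\to(F)_r$ with probability tending to one. Rödl, Ruciński and Schacht [14] proved the following quantitative version. Given $k\ge 3$, put $a_1=\frac12$, $b_1=\frac18$, $C_1=n_1=1$ and

$$
a_{i+1}=\frac{a_i^{19k^4}}{2^{55k^6}},\qquad
b_{i+1}=\frac{a_i^{37k^2}b_i^4}{2^{118k^4}},\qquad
C_{i+1}=\frac{2^{122k^4}C_i}{b_i^4a_i^{37k^2}},\qquad
n_{i+1}=\frac{2^{14k^3}n_i}{a_i^{4k}}.
$$

**Theorem A** ([14, Theorem 2]). *Let $F$ have $k\ge3$ vertices and $\ell$ edges, where either $\ell=1$ or $F$ has maximum degree at least two. Let $n\ge n_\ell$ and $p\ge C_\ell n^{-1/m_F}$. Then, with probability at least $1-\exp(-b_\ell pN)$, every two-colouring of $G(n,p)$ contains at least $a_\ell\mu_F$ monochromatic copies of $F$.*

We prove the following theorem and deduce Theorem A, with its stated constants, in Section 3.

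**Theorem 1.** *Let $F$ have $k$ vertices and $\ell\ge1$ edges. Let $r\ge2$ and $R\ge4r$ be integers with $K_R\to(F)_r$, and let $R^{14}n^{-1/m_F}\le p\le1$. Then, with probability at least $1-\exp\bigl(-pN/(2R^2)\bigr)$, every $r$-colouring of $G(n,p)$ has a colour class containing at least*

$$t=R^{-(10\ell+k+1)}\,n^kp^\ell$$

*copies of $F$.*

For two colours we may take $R=4^k$. The constants are then single exponential in a power of $k$, whereas those of Theorem A are double exponential.

### Previous proofs

The proof in [14] uses induction on $\ell$, two-round exposure, two deletion lemmas, a Ramsey theorem for locally dense graphs and Janson's inequality. Generalisations of the Rödl–Ruciński theorem were proved by Friedgut, Rödl and Schacht [8] and by Conlon and Gowers [6]. Nenadov [10] recently simplified the dense model approach of [6], which also transfers subgraph counts. His proof uses the deletion method, an energy increment and Janson's inequality.

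The standard short proof of the Rödl–Ruciński theorem is due to Nenadov and Steger [12]. It quotes the hypergraph container theorem of Balogh, Morris and Samotij [2] and Saxton and Thomason [16], which carries most of the difficulty. The simplest complete arguments we know of combine [12] with one of the short proofs of a container theorem. Besides [4], these include the following two.

* Nenadov and Pham [11] run a greedy algorithm that controls codegrees, use induction on the uniformity, and then iterate the resulting lemma. Their theorem covers $F$-free graphs, while Theorem A requires containers for graphs with *few* copies of $F$.
* Campos and Samotij [5, Theorem B] treat an arbitrary decreasing family, so their theorem also covers graphs with few copies. They condition a random set on lying in the family, which is an exponentially unlikely event. They bound the probability of this event from below in terms of the conditional marginals [5, Proposition 2.2]. To conclude that a container spans few copies, one compares this with an upper bound from Janson's inequality.

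### What is new

We build containers from a different quantity: the *expected number of edges that must be deleted* from a random graph so that the rest, together with a given graph $S$, has few copies of $F$. The exchange inequality (2) below shows that an edge whose addition to $S$ barely raises this expectation is rarely deleted. Since the deletion destroys almost all copies of $F$, such edges cannot span many copies.

Compared with the route through [5], this removes the conditioned measure, the inequality for decreasing families and Janson's inequality. The only substantial calculation left is a second moment, which an application of Janson's inequality would require anyway. The proof of Theorem 1 uses no induction, no algorithm, and no concentration or correlation inequality.

The other ideas are borrowed. Fingerprints and containers come from [2, 16]. Testing a fingerprint against an independent random set comes from [5], and choosing it as a maximal set follows the treatment of that work in [1]. The concluding Ramsey argument and union bound are those of [12].

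## 2. Proof of Theorem 1

We identify graphs on $[n]$ with their edge sets and write $S+e$ for $S\cup\{e\}$. A copy $H$ of $F$ has $k$ vertices, some possibly isolated. Expressions such as $e\in H$, $H\subseteq W$ and $H\cap H'$ refer to edge sets. Put

$$q=\frac p{R^{10}},\qquad \delta=\frac1{R^6},\qquad \rho=\frac Rn,\qquad\text{so that}\qquad t\rho^k=\frac{q^\ell}R .$$

Since $K_R$ contains $F$, we have $\ell\le R^2/2$. Since $m_F\ge\frac12$, the assumption on $p$ gives $\rho^{1/m_F}\le q/R^2$, and in particular $R<n$. By the definition of $m_F$, every nonempty set $J$ of edges of $F$, covering $v(J)$ vertices, therefore satisfies

$$\rho^{\,v(J)-2}\le (q/R^2)^{|J|-1}.\tag{1}$$

Let $W$ be distributed as $G(n,q)$, and let $U$ be a uniformly random $R$-element subset of $[n]$. Any $v$ given vertices all lie in $U$ with probability at most $\rho^v$.

Call a graph *poor* if it contains fewer than $t$ copies of $F$. Subgraphs of poor graphs are poor. For a poor graph $S$ and any graph $X$, define

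$$\tau(S,X)=\min\bigl\{|D| : D\subseteq X,\ \ S\cup(X\setminus D)\text{ is poor}\bigr\},\qquad \varphi(S)=\mathbb E\,\tau(S,W).$$

The choice $D=X$ is always allowed, so $0\le\varphi(S)\le qN$. The *container* of $S$ is

$$A(S)=\bigl\{e : S+e\text{ is poor and }\varphi(S+e)\le\varphi(S)+\delta\bigr\}.$$

Note that $S\subseteq A(S)$.

**Lemma 2.** *For every poor graph $I$ there is a graph $S$ with $S\subseteq I\subseteq A(S)$ and $|S|\le qN/\delta$.*

*Proof.* Let $S\subseteq I$ be maximal subject to $\varphi(S)\ge\delta|S|$, a condition that the empty graph satisfies. Then $|S|\le qN/\delta$. For $e\in I\setminus S$, the graph $S+e$ is poor, and maximality gives $\varphi(S+e)<\delta|S|+\delta\le\varphi(S)+\delta$. ∎

For the next two lemmas, fix a poor graph $S$ and write $A=A(S)$. For every graph $X$, fix a set $D(X)\subseteq X$ attaining the minimum in $\tau(S,X)$.

**Lemma 3.** *Every $e\in A$ satisfies $\mathbb P\bigl(e\in D(W)\bigr)\le2\delta q$.*

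*Proof.* If $e\notin X$ and $e\in D(X+e)$, then

$$\tau(S+e,X)\ \ge\ \tau(S,X+e)\ \ge\ \tau(S,X)+1.\tag{2}$$

Indeed, every deletion set allowed for $(S+e,X)$ is allowed for $(S,X+e)$, and $D(X+e)\setminus\{e\}$ is allowed for $(S,X)$. For all other $X$ we still have $\tau(S+e,X)\ge\tau(S,X)$. Taking expectations,

$$\delta\ \ge\ \varphi(S+e)-\varphi(S)\ \ge\ \mathbb P\bigl(e\notin W,\ e\in D(W+e)\bigr)=\frac{1-q}{q}\,\mathbb P\bigl(e\in D(W)\bigr).$$

The equality holds because $X\mapsto X+e$ is a bijection between the two events that multiplies probabilities by $q/(1-q)$. As $q\le\frac12$, the lemma follows. ∎

**Lemma 4.** *The probability $\alpha$ that the induced graph $A[U]$ contains a copy of $F$ is at most $2/R$.*

*Proof.* For each value of $U$ such that $A[U]$ contains a copy of $F$, select one such copy. Let the *weight* $w(H)$ of a copy $H$ be the probability that it is selected. The weights sum to $\alpha\le1$. The copies containing $v$ given vertices have total weight at most $\rho^v$, and in particular $w(H)\le\rho^k$.

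Let $d(e)$ be the total weight of the copies $H$ with $e\in H\subseteq W$. A copy of positive weight in $W$ either lies in the poor graph $W\setminus D(W)$ or has an edge in $A\cap D(W)$. Hence

$$\sum_{H\subseteq W}w(H)\ \le\ t\rho^k+\sum_{e\in A\cap D(W)}d(e).$$

Taking expectations and applying the Cauchy–Schwarz inequality, we get

$$\alpha q^\ell\ \le\ \frac{q^\ell}R+\Bigl(\mathbb E\,|A\cap D(W)|\cdot\mathbb E\sum_e d(e)^2\Bigr)^{1/2}.\tag{3}$$

By Lemma 3, the first expectation is at most $\delta qn^2$. The second is

$$\mathbb E\sum_e d(e)^2=\sum_Hw(H)\sum_{e\in H}\ \sum_{H'\ni e}w(H')\,q^{2\ell-|H\cap H'|}.$$

Group the terms of the innermost sum according to $J=H\cap H'$. By (1) and $\ell\le R^2/2$, that sum is at most

$$\sum_{J:\ e\in J\subseteq H}\rho^{v(J)}q^{2\ell-|J|}\ \le\ \rho^2q^{2\ell-1}\bigl(1+R^{-2}\bigr)^{\ell-1}\ \le\ 2\rho^2q^{2\ell-1}.$$

So the second expectation is at most $2\ell\rho^2q^{2\ell-1}\le R^4q^{2\ell-1}/n^2$. The square root in (3) is therefore at most $(\delta R^4q^{2\ell})^{1/2}=q^\ell/R$, which gives $\alpha\le2/R$. ∎

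**Proof of Theorem 1.** Given poor graphs $S_1,\dots,S_r$, let $B=B(S_1,\dots,S_r)$ be the set of edges of $K_n$ that lie in none of $A(S_1),\dots,A(S_r)$. Since $K_R\to(F)_r$, either $U$ spans an edge of $B$ or some $A(S_i)[U]$ contains a copy of $F$. By Lemma 4, $1\le|B|\rho^2+2r/R$. As $R\ge4r$, this gives

$$|B|\ge\frac1{2\rho^2}\ge \frac N{R^2}.\tag{4}$$

Suppose that $G=G(n,p)$ has an $r$-colouring in which every colour class is poor. Applying Lemma 2 to each class gives pairwise disjoint poor graphs $S_1,\dots,S_r$ whose union $T$ satisfies

$$|T|\le s:=\frac{rqN}\delta\le\frac{pN}{4R^3},\qquad T\subseteq G,\qquad G\cap B(S_1,\dots,S_r)=\varnothing .$$

For a fixed tuple $(S_1,\dots,S_r)$, the sets $T$ and $B$ are disjoint. By (4), the last two conditions hold together with probability at most $p^{|T|}\exp(-pN/R^2)$.

It remains to sum $p^{|T|}$ over tuples of pairwise disjoint graphs with $|T|\le s$. In such a tuple, each edge of $K_n$ lies in exactly one of the $r$ graphs or in none. Using $R^3\le\exp(R)$, valid as $R\ge8$, we obtain

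$$\sum_{\substack{(S_1,\dots,S_r)\\ |T|\le s}}p^{|T|}
\le R^{3s}\sum_{(S_1,\dots,S_r)}\Bigl(\frac p{R^3}\Bigr)^{|T|}
=R^{3s}\Bigl(1+\frac{rp}{R^3}\Bigr)^N
\le\exp\Bigl(Rs+\frac{pN}{4R^2}\Bigr)\le\exp\Bigl(\frac{pN}{2R^2}\Bigr).$$

By the union bound, such a colouring exists with probability at most $\exp\bigl(-pN/(2R^2)\bigr)$. ∎

## 3. Consequences

**Proof of Theorem A.** If $\ell=1$, every copy of $F$ is monochromatic. The number of copies is $\binom{n-2}{k-2}Z$, where $Z\sim\mathrm{Bin}(N,p)$ is the number of edges. In this case the assertion is just Chernoff's bound $\mathbb P(Z\le pN/2)\le\exp(-pN/8)$.

Now let $\ell\ge2$. Since $a_i,b_i\le1\le C_i$ for all $i$, the recursion gives

$$a_\ell\le2^{-55k^6},\qquad b_\ell\le2^{-118k^4},\qquad C_\ell\ge2^{122k^4}.$$

By the Erdős–Szekeres bound [7], Theorem 1 applies with $r=2$ and $R=4^k$. As $10\ell+k+1\le5k^2$, we have

$$t\ge2^{-10k^3}\mu_F\ge a_\ell\mu_F,\qquad \frac1{2R^2}=2^{-4k-1}\ge b_\ell,\qquad R^{14}=2^{28k}\le C_\ell .$$

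This proves Theorem A, without using the hypothesis $n\ge n_\ell$. ∎

Theorem A was used in [14] to bound the Folkman number $f(k)$, the least order of a $K_{k+1}$-free graph $G$ with $G\to(K_k)_2$. The double exponential bound obtained there was improved to $2^{O(k^4\log k)}$ in [15] and to $2^{O(k^3)}$ by Balogh and Samotij [3], both times using container theorems. With Theorem 1 in place of Theorem A, the deduction in [14] recovers the latter bound.

**Corollary 5.** *For every $k\ge3$ we have $f(k)\le2^{28k^2(k+1)}$.*

*Proof.* Put $R=4^k$, $C=R^{14}$, $n=C^{k(k+1)}$ and $p=Cn^{-2/(k+1)}$, so that $Cn^{-1/2}\le p\le\frac12$. Since $m_{K_k}=(k+1)/2$, Theorem 1 shows that $G(n,p)\to(K_k)_2$ fails with probability at most $\exp\bigl(-pN/(2R^2)\bigr)\le\exp(-n^{3/2})$.

A given copy of $K_{k+1}$ appears with probability $p^{\binom{k+1}2}=n^{1/2-k}$. Decreasing events are positively correlated by Harris's inequality [9], so $G(n,p)$ is $K_{k+1}$-free with probability at least

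$$\bigl(1-n^{1/2-k}\bigr)^{\binom n{k+1}}\ge\exp\Bigl(-\frac{2n^{3/2}}{(k+1)!}\Bigr)>\exp(-n^{3/2}).$$

Hence some $K_{k+1}$-free graph $G$ on $n$ vertices satisfies $G\to(K_k)_2$. ∎

## References

1. L. Aragão, M. Campos, G. Dahia, R. Filipe and J. P. Marciano, *An exponential upper bound for induced Ramsey numbers*, arXiv:2509.22629.
2. J. Balogh, R. Morris and W. Samotij, *Independent sets in hypergraphs*, J. Amer. Math. Soc. 28 (2015).
3. J. Balogh and W. Samotij, *An efficient container lemma*, Discrete Analysis (2020); arXiv:1910.09208.
4. A. Bernshteyn, M. Delcourt, H. Towsner and A. Tserunyan, *A short nonalgorithmic proof of the containers theorem for hypergraphs*, Proc. Amer. Math. Soc. 147 (2019).
5. M. Campos and W. Samotij, *Towards an optimal hypergraph container lemma*, Combinatorica 46 (2026); arXiv:2408.06617.
6. D. Conlon and W. T. Gowers, *Combinatorial theorems in sparse random sets*, Ann. of Math. 184 (2016).
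7. P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935).
8. E. Friedgut, V. Rödl and M. Schacht, *Ramsey properties of random discrete structures*, Random Structures Algorithms 37 (2010).
9. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).
10. R. Nenadov, *Simplified dense model theorem for random discrete structures*, arXiv:2610.39176.
11. R. Nenadov and H. T. Pham, *Short proof of the hypergraph container theorem*, arXiv:2408.08514.
12. R. Nenadov and A. Steger, *A short proof of the random Ramsey theorem*, Combin. Probab. Comput. 25 (2016).
13. V. Rödl and A. Ruciński, *Threshold functions for Ramsey properties*, J. Amer. Math. Soc. 8 (1995).
14. V. Rödl, A. Ruciński and M. Schacht, *Ramsey properties of random graphs and Folkman numbers*, arXiv:1603.00517.
15. V. Rödl, A. Ruciński and M. Schacht, *An exponential-type upper bound for Folkman numbers*, arXiv:1603.00521.
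16. D. Saxton and A. Thomason, *Hypergraph containers*, Invent. Math. 201 (2015).
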